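\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\stmod}{stmod}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}
\title{Anti-Yetter--Drinfeld modules detect projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the anti-Yetter--Drinfeld modules of a finite dimensional Hopf algebra generate its stable module
category as a thick one-sided tensor ideal, in every characteristic. We deduce a criterion for the Cartan matrix to be
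singular which does not require the square of the antipode to be inner. This is a partial answer to the question
whether every non-semisimple Hopf algebra has a singular Cartan matrix.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Lorenz \cite{Lo} proved that the Cartan matrix of a finite dimensional non-semisimple Hopf algebra $H$ is singular over
the ground field whenever the square of the antipode $S$ is inner. Etingof and Ostrik \cite{EO} extended this to finite
tensor categories whose double dual functor is isomorphic to the identity as an additive functor. As far as we know,
it is an open question whether the hypothesis can be dropped.

The anti-Yetter--Drinfeld modules of Hajac, Khalkhali, Rangipour, and Sommerh\"auser \cite{HKRS} provide a substitute
for an element implementing $S^2$. The one-dimensional ones correspond to pairs in involution, and these need not
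exist \cite{Ha}. Our purpose is to show that there are nevertheless always enough anti-Yetter--Drinfeld modules to
detect projectivity, and to apply this to the Cartan matrix.

For $n\in\mathbb Z$, an $n$-YD module is a Yetter--Drinfeld module in whose compatibility condition $S$ is replaced by
$S^{2n+1}$. The case $n=0$ is the usual one, and $n=-1$ gives the anti-Yetter--Drinfeld modules. Every $H$-module $Y$
gives rise to an $n$-YD module $I_n(Y)=H\otimes Y$.

Our first result (Theorem~\ref{detect}) holds for every finite dimensional $H$ and every $n$: an $H$-module $Z$ is
projective as soon as $I_n(Y)\otimes Z$ is projective for all simple $Y$. In particular, $H$ is semisimple if and only
if all its anti-Yetter--Drinfeld modules are projective over $H$. The closest earlier statement known to us is due to
Etingof and Nikshych \cite[Proposition~3.3(i)]{EN}. In characteristic $0$, they find a non-projective simple object in
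the degree one component of the center of the pivotalization. Their non-projectivity is in the center, whereas ours
persists after the coaction is forgotten.

Our second result (Theorem~\ref{cartan}) says that the Cartan matrix of $H$ is singular whenever the thick subcategory
generated by the Yetter--Drinfeld modules in the stable category of $H$ contains a non-zero left tensor ideal. This
applies, for instance, if $H$ is not semisimple and each simple module is a direct summand of a Yetter--Drinfeld
module. We give such an $H$ for which $S^2$ is not inner. We do not settle the question on the Cartan matrix in
general; the final remark describes what is missing.

Section~\ref{s:basic} collects the definitions and some elementary properties of $n$-YD modules. The detection theorem
is proved in Section~\ref{s:detect}, and Section~\ref{s:cartan} deals with the Cartan matrix.

\section{Basic definitions}\label{s:basic}

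We fix an algebraically closed field $\kk$ of arbitrary characteristic and a finite dimensional Hopf algebra $H$ over
$\kk$, with counit $\epsilon$ and antipode $S$. Modules are finite dimensional left modules unless stated otherwise. We
write $\Delta(h)=h_1\otimes h_2$, and $\rho(v)=v_{-1}\otimes v_0$ for a left coaction. The antipode is bijective
\cite{LS}, and we set
$$S_n=S^{2n+1}\qquad(n\in\mathbb Z).$$
Each $S_n$ is anti-multiplicative and anti-comultiplicative.

\subsection{The stable category}
The algebra $H$ is Frobenius \cite{LS}. Hence the category $\stmod H$, obtained by factoring out the maps which factor
through a projective module, is triangulated. Its shift is the inverse of the syzygy functor $\Omega$, and we denote its
morphism spaces by $\sHom$. A \emph{thick} subcategory is a full triangulated subcategory closed under direct summands.

The tensor product of a projective module with any module, in either order, is projective. Thus tensoring with a fixed
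module is an exact functor on $\stmod H$, and $\Omega X\cong X\otimes H^+$ in $\stmod H$, where $H^+=\ker\epsilon$.

\subsection{Twisted Yetter--Drinfeld modules}
An \emph{$n$-YD module} is an $H$-module $V$ endowed with a left $H$-coaction such that
\begin{equation}\label{yd}
 \rho(hv)=h_1v_{-1}S_n(h_3)\otimes h_2v_0\qquad(h\in H,\ v\in V).
\end{equation}
These are instances of the generalized Yetter--Drinfeld modules of \cite{PS}. When we call an $n$-YD module projective,
or view it in $\stmod H$, we always refer to its underlying $H$-module.

The regular module $H$, with the coaction $a\mapsto a_1S(a_3)\otimes a_2$, is a $0$-YD module. The counit is linear and
colinear for this structure, so that $H^+$ is a $0$-YD module too.

For an $H$-module $X$, let $I_n(X)$ be the space $H\otimes X$ with the coaction $\Delta\otimes\id_X$ and the action
\begin{equation}\label{In}
 h\cdot(a\otimes x)=h_1aS_n(h_3)\otimes h_2x .
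\end{equation}
It is an $n$-YD module. We identify $I_n(\kk)$ with $H$, on which $h\cdot a=h_1aS_n(h_2)$. The map
$\epsilon:I_n(\kk)\to\kk$ is $H$-linear.

\begin{lemma}\label{basic}
Let $V$ be an $m$-YD module.
\begin{enumerate}
\item If $U$ is a $0$-YD module, then the $H$-module $V\otimes U$ admits the structure of an $m$-YD module.
\item In $\stmod H$, the module $\Omega V$ is isomorphic to an $m$-YD module.
\item If $U$ is an $n$-YD module, then every $H$-linear map $U\to V$ factors $H$-linearly through
$\id_V\otimes\epsilon:V\otimes I_{n-m}(\kk)\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part (a), use the coaction $v\otimes u\mapsto v_{-1}S^{2m}(u_{-1})\otimes v_0\otimes u_0$. It sends
$h_1v\otimes h_2u$ to
$$h_1v_{-1}\,S^{2m}\bigl(S(h_3)h_4\bigr)\,S^{2m}(u_{-1})S_m(h_6)\otimes h_2v_0\otimes h_5u_0,$$
and the antipode axiom gives \eqref{yd}. Part (b) is the case $U=H^+$.

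For Part (c), let $f:U\to V$ be $H$-linear. By \eqref{yd} and \eqref{In}, the map
$$f^\sharp:U\to I_n(V),\qquad u\mapsto u_{-1}\otimes f(u_0),$$
is $H$-linear. Define
$$\Phi:I_n(V)\to V\otimes I_{n-m}(\kk),\qquad a\otimes v\mapsto v_0\otimes S^{-2m}\bigl(S^{-1}(v_{-1})a\bigr).$$
Using \eqref{yd} and then $S^{-1}(h_2)h_1=\epsilon(h)1$, we obtain
\begin{align*}
\Phi\bigl(h\cdot(a\otimes v)\bigr)
 &=h_3v_0\otimes S^{-2m}\bigl(S^{2m}(h_4)S^{-1}(v_{-1})S^{-1}(h_2)h_1aS_n(h_5)\bigr)\\
 &=h_1v_0\otimes h_2\,S^{-2m}\bigl(S^{-1}(v_{-1})a\bigr)\,S_{n-m}(h_3).
\end{align*}
So $\Phi$ is $H$-linear. Since $(\id_V\otimes\epsilon)\Phi(a\otimes v)=\epsilon(a)v$, we have
$f=(\id_V\otimes\epsilon)\Phi f^\sharp$.
\end{proof}

\subsection{The Drinfeld double}
The dual $H^*$ is an $H$-bimodule by
$$(h\rightharpoonup f\leftharpoonup h')(x)=f(h'xh).$$
The Drinfeld double $D=H^*\otimes H$ is a Hopf algebra containing $H=\epsilon\otimes H$ as a Hopf subalgebra, and
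\begin{equation}\label{double}
 h\,(f\otimes a)\,h'=\bigl(h_1\rightharpoonup f\leftharpoonup S^{-1}(h_3)\bigr)\otimes h_2ah'
\end{equation}
for $h,h',a\in H$ and $f\in H^*$; see \cite[Chapter~IX]{Ka}. Since $D$ is quasitriangular, the square of its antipode
is conjugation by an invertible element $u\in D$, the Drinfeld element \cite{Dr}. Consequently
\begin{equation}\label{drinfeld}
 S_n(h)=u^nS(h)u^{-n}\qquad(h\in H,\ n\in\mathbb Z).
\end{equation}

\section{Detection of projectivity}\label{s:detect}

In this section we prove that the modules $I_n(Y)$ generate $\stmod H$ as a thick left tensor ideal.

\begin{theorem}\label{detect}
Let $n\in\mathbb Z$.
\begin{enumerate}
\item The trivial module $\kk$ is a direct summand of an $H$-module which has a finite filtration with quotients of
the form $X\otimes I_n(Y)$, where $X$ and $Y$ are simple $H$-modules.
\item An $H$-module $Z$ is projective if and only if $I_n(Y)\otimes Z$ is projective for every simple $H$-module $Y$.
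\end{enumerate}
\end{theorem}

The proof rests on two descriptions of one module. Let $M_n$ be the space $D$ with the $H$-action
$$h\cdot d=h_1\,d\,S_n(h_2).$$

\begin{lemma}\label{summand}
The trivial module is a direct summand of $M_n$.
\end{lemma}

\begin{proof}
By \eqref{drinfeld},
$$h\cdot u^{-n}=h_1u^{-n}u^nS(h_2)u^{-n}=\epsilon(h)u^{-n}.$$
Thus $u^{-n}$ spans a trivial submodule of $M_n$. The counit of $D$ is an $H$-linear map $M_n\to\kk$, and it does not
vanish on the invertible element $u^{-n}$.
\end{proof}

\begin{lemma}\label{filtration}
The module $M_n$ has a finite filtration with quotients of the form $X\otimes I_n(Y)$, with $X$ and $Y$ simple.
\end{lemma}

\begin{proof}
By \eqref{double}, the action on $M_n=H^*\otimes H$ is
\begin{equation}\label{linked}
 h\cdot(f\otimes a)=\bigl(h_1\rightharpoonup f\leftharpoonup S^{-1}(h_3)\bigr)\otimes h_2aS_n(h_4).
\end{equation}
Choose a composition series $0=N_0\subset\dots\subset N_r=H^*$ of the $H$-bimodule $H^*$. By \eqref{linked}, each
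$N_i\otimes H$ is a submodule of $M_n$. As $\kk$ is algebraically closed, $N_i/N_{i-1}\cong X\otimes Y$ for a simple
left module $X$ and a simple right module $Y$. Turn $Y$ into a simple left module by setting $h\cdot y=yS^{-1}(h)$. The
action induced on $(N_i/N_{i-1})\otimes H$ then reads
$$h\cdot(x\otimes y\otimes a)=h_1x\otimes h_3\cdot y\otimes h_2aS_n(h_4).$$
By \eqref{In}, exchanging the last two factors gives an isomorphism onto $X\otimes I_n(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{detect}]
Part (a) is the combination of Lemmas~\ref{summand} and~\ref{filtration}. In Part~(b), the condition is clearly
necessary. If it holds, then $M_n\otimes Z$ is filtered by the projective modules $X\otimes I_n(Y)\otimes Z$, and so is
projective. Its direct summand $Z$ is then projective.
\end{proof}

Recall that the \emph{complexity} $\cx(X)$ of a module $X$ is the least integer $c\geq0$ such that the terms of its
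minimal projective resolution satisfy $\dim P_i=O(i^{c-1})$, or $\infty$ if there is no such integer.

\begin{corollary}\label{semisimple}
Let $n\in\mathbb Z$.
\begin{enumerate}
\item A Hopf subalgebra $L$ of $H$ is semisimple if and only if every $n$-YD module over $H$ is projective over $L$.
In particular, $H$ is semisimple if and only if all its anti-Yetter--Drinfeld modules are projective over $H$.
\item There is a simple $H$-module $Y$ such that $\cx(I_n(Y))=\cx(\kk)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the modules $I_n(Y)$ are projective over $L$, then so is $\kk$ by Theorem~\ref{detect}(a). Every $L$-module
$X\cong X\otimes\kk$ is then projective. The converse in Part (a) is obvious.

Complexity does not increase when one tensors with a module or passes to a direct summand, and the complexity of an
extension is at most the maximum of the complexities of its ends. Hence Theorem~\ref{detect}(a) gives
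$\cx(\kk)\leq\max_Y\cx(I_n(Y))\leq\cx(\kk)$.
\end{proof}

\section{The Cartan matrix}\label{s:cartan}

We now show that a nonsingular Cartan matrix forces the $0$-YD modules and the $1$-YD modules to be orthogonal in
$\stmod H$, and we compare this with Theorem~\ref{detect}.

\subsection{Projective characters}
Let $X_1,\dots,X_s$ be the simple $H$-modules and $P_1,\dots,P_s$ their projective covers. The Cartan matrix is
$C_H=([P_i:X_j])$. We regard it as a matrix over $\kk$, so that in characteristic $p$ it is singular when $p$ divides
its determinant. We denote the character of a module $X$ by $\chi_X\in H^*$. The first part of the next lemma is
standard; compare \cite{Lo}.

\begin{lemma}\label{unit}
\begin{enumerate}
\item $C_H$ is nonsingular if and only if $\epsilon$ is a linear combination of characters of projective modules.
\item If $C_L$ is singular for a Hopf subalgebra $L$ of $H$, then $C_H$ is singular.
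\item Let $\overline H$ be a quotient Hopf algebra of $H$ such that every module in the principal block of $H$ is an
$\overline H$-module. If $C_{\overline H}$ is singular, then $C_H$ is singular.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\chi_{X_j}$ form a basis of a subalgebra of $H^*$ with unit $\epsilon$. The $\chi_{P_i}$ span an ideal of this
subalgebra, whose dimension is the rank of $C_H$. This gives Part (a).

Suppose that $\epsilon=\sum_ic_i\chi_{P_i}$. By the Nichols--Zoeller theorem \cite{NZ}, $H$ is free over $L$, so each
$P_i$ is projective over $L$. Restricting the equality to $L$ proves Part (b). Evaluating it at $he$, where $e$ is the
principal block idempotent, we may discard the $P_i$ outside the principal block. The remaining ones are projective
$\overline H$-modules, which proves Part (c).
\end{proof}

\subsection{A criterion for singularity}
Let $\cS_n$ be the smallest thick subcategory of $\stmod H$ containing the $n$-YD modules.

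\begin{theorem}\label{cartan}
Suppose that there is a non-projective $H$-module $Z$ such that $X\otimes Z\in\cS_0$ for every simple $H$-module $X$.
Then $C_H$ is singular.
\end{theorem}

The orthogonality statement needed for the proof is the following.

\begin{lemma}\label{orthogonal}
If $C_H$ is nonsingular, then $\sHom(U,V)=0$ for all $n\in\mathbb Z$, $U\in\cS_n$, and $V\in\cS_{n+1}$.
\end{lemma}

\begin{proof}
Let $P$ be a projective module, with structure map $r:H\to\End_\kk(P)$. Make $H$ act on $\End_\kk(P)$ by
$$h\cdot\varphi=r(h_1)\,\varphi\,r(S^{-1}(h_2)).$$
This module is the tensor product of $P$ with a dual of $P$, so it is projective. The map
$r:I_{-1}(\kk)\to\End_\kk(P)$ is $H$-linear. So is $\tr:\End_\kk(P)\to\kk$, because $S^{-1}(h_2)h_1=\epsilon(h)1$.
Therefore $\chi_P:I_{-1}(\kk)\to\kk$ factors through a projective module. By Lemma~\ref{unit}(a), the same is true of
$\epsilon:I_{-1}(\kk)\to\kk$.

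Let $U$ be an $n$-YD module and $V$ an $(n+1)$-YD module. By Lemma~\ref{basic}(c), every $H$-linear map $U\to V$
factors through $\id_V\otimes\epsilon:V\otimes I_{-1}(\kk)\to V$, and hence through a projective module. Thus
$\sHom(U,V)=0$. Lemma~\ref{basic}(b) then gives $\sHom(\Omega^iU,\Omega^jV)=0$ for all $i,j\geq0$, that is,
$$\sHom(U,\Omega^iV)=0\qquad\text{for all }i\in\mathbb Z.$$
In each variable, this condition defines a thick subcategory. It therefore holds for all $U\in\cS_n$ and
$V\in\cS_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cartan}]
Assume that $C_H$ is nonsingular, and let $V$ be a $1$-YD module. A composition series of $V$ and the hypothesis show
that $V\otimes Z\in\cS_0$.

By Lemma~\ref{basic}(a), the exact functor $V\otimes-$ takes $0$-YD modules to $1$-YD modules, so it takes $\cS_0$ into
$\cS_1$. The hypothesis for $X=\kk$ says that $Z\in\cS_0$. Hence $V\otimes Z\in\cS_1$ as well.

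By Lemma~\ref{orthogonal}, the identity of $V\otimes Z$ vanishes in $\stmod H$, so $V\otimes Z$ is projective. Taking
$V=I_1(Y)$ for all simple $Y$, we deduce from Theorem~\ref{detect}(b) that $Z$ is projective, a contradiction.
\end{proof}

\begin{corollary}\label{simples}
Suppose that $H$ is not semisimple and that every non-projective simple $H$-module is a direct summand, as an
$H$-module, of a Yetter--Drinfeld module. Then $C_H$ is singular, and so is the Cartan matrix of every finite
dimensional Hopf algebra containing $H$ as a Hopf subalgebra.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cartan} with $Z=\kk$, and then Lemma~\ref{unit}(b).
\end{proof}

\subsection{Comparison with the case of an inner square of the antipode}
The hypothesis of Corollary~\ref{simples} does not imply that of Lorenz.

\begin{example}
Assume that $\kk$ has characteristic $0$, and let $\zeta$ be a primitive fourth root of unity. Let $b$ be the symmetric
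bicharacter of $\mathbb Z^3$ with matrix
$$(q_{jl})=\begin{pmatrix}\zeta&-1&1\\-1&-1&-1\\1&-1&-1\end{pmatrix}.$$
Let $G$ be the quotient of $\mathbb Z^3$ by the radical of $b$, and let $g_1,g_2,g_3\in G$ be the images of the
standard basis. The group $G$ is finite, $b$ is nondegenerate on it, and $g_1^2g_2g_3=1$. Let $H$ be the bosonization
of the corresponding quantum linear space \cite{AS}. It is generated by $G$ and $x_1,x_2,x_3$, with
$$gx_jg^{-1}=b(g,g_j)x_j,\qquad x_jx_l=q_{jl}x_lx_j\ \ (j\neq l),\qquad x_1^4=x_2^2=x_3^2=0,$$
and $\Delta(x_j)=x_j\otimes1+g_j\otimes x_j$.

The simple $H$-modules are the characters $\lambda$ of $G$, extended by $\lambda(x_j)=0$. Choose $g\in G$ with
$b(g,\cdot)=\lambda^{-1}$, and let $H$ coact on the module $\lambda$ through $g$. Condition~\eqref{yd} for $n=0$ is
clear when $h\in G$. For $h=x_j$ it reads $x_jg-\lambda(g_j)gx_j=0$, which holds by the choice of $g$. So every simple
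module is a Yetter--Drinfeld module.

However, $S^2$ is not inner. Grade $H$ by $\deg G=0$ and $\deg x_j=1$. If $S^2$ were conjugation by a unit, then
comparing terms of lowest degree would show that it is conjugation by the degree zero part $w\in\kk G$ of that unit.
The non-zero element $z=x_1^2x_2x_3$ commutes with $G$, hence with $w$. But $S^2(x_j)=q_{jj}^{-1}x_j$, and so
$S^2(z)=-z$.
\end{example}

\begin{remark}
Suppose that $H$ is not semisimple and that $C_H$ is nonsingular. By Corollary~\ref{semisimple}(a) and
Lemma~\ref{orthogonal}, there is then a non-projective $1$-YD module $V$ with $\operatorname{Ext}^i_H(U,V)=0$ for all
$i>0$ and all Yetter--Drinfeld modules $U$. By Lemma~\ref{unit}, the same happens for every non-semisimple Hopf algebra
obtained from $H$ by passing to Hopf subalgebras and to quotients as in Lemma~\ref{unit}(c). We have not been able to
exclude this.
\end{remark}

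\end{document}
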